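\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ES}{E_{\cdot|S}}
\newcommand{\OP}{O_{P_{\cdot|S}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[]{Uniform rates for kernel regression on locally stationary random fields by random bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform convergence rate in Kurisu's theory of kernel regression for locally stationary random fields observed at random sites. Instead of coupling the data with independent blocks, we divide them into two halves at random and apply the definition of the mixing coefficient to the halves. The original statement needs a correction, as we show by examples. We prove a bound for general designs and recover the stated rate for pure increasing domains. We also recover it for mixed increasing domains with a small infill exponent, under a bound on pair densities that the original proof uses tacitly. Asymptotic normality follows from the same estimate.
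\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spatial regression model
\begin{equation}\label{model}
Y_{s_j,A_n}=m\Big(\frac{s_j}{A_n},X_{s_j,A_n}\Big)+\epsilon_{s_j,A_n},\qquad j=1,\dots,n,
\end{equation}
in which the sites $s_j$ are drawn at random from $R_n=[0,A_n]^d$, the covariates form a locally stationary field with values in $\R^p$, and $E[\epsilon_{s,A_n}|X_{s,A_n}]=0$. Local stationarity goes back to Dahlhaus \cite{Da97}. For time series, Vogt \cite{Vo12} obtained uniform rates for the Nadaraya--Watson estimator, extending the stationary theory of Masry \cite{Ma96} and Hansen \cite{Ha08}. Kurisu \cite{Ku22} carried this theory over to \eqref{model}. His main result, Theorem 3.1 in the numbering of the arXiv version, asserts the uniform rate
\begin{equation}\label{rate}
\sqrt{\frac{\log n}{nh^{d+p}}}+h^2+\frac1{A_n^{dr}h^p}
\end{equation}
for almost every sequence of sites. Here $h$ is the bandwidth, $r=\min\{1,\rho\}$, and $\rho$ is the moment exponent in the definition of local stationarity.

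The proof in \cite{Ku22} uses big, small and boundary blocks, the coupling of Yu \cite{Yu94}, and exponential bounds for both the kernel and an envelope kernel. It quotes results of Lahiri \cite{La03} and Masry \cite{Ma96} on the sites, and divides the bias into four terms by means of a third kernel. The later uniform rates of Kurisu and Matsuda \cite{KuMa22} also rest on Yu's coupling.

Our aim is a simpler proof. The statement cannot be proved exactly as printed, because it is false (Section \ref{sec:ex}). After correcting a misprinted exponent, we obtain the following.
\begin{itemize}
\item[(i)] For pure increasing domains, where $nA_n^{-d}$ is bounded, \eqref{rate} holds under the assumptions of \cite{Ku22}. When $\rho<1$, here and below, one bandwidth condition must be restored to the form it has in \cite{Vo12}.
\item[(ii)] For mixed increasing domains, \eqref{rate} can fail even when $nA_n^{-d}$ is an arbitrarily small power of $n$. It holds for small powers if the pair densities of the covariates are bounded.
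\item[(iii)] Both cases follow from one bound, in which the first term of \eqref{rate} carries an explicit factor $\gamma_n$.
\end{itemize}

The method is to toss a coin for each block. The blocks that show heads are nearly independent of those that show tails, so the latter can serve as the ghost sample in a symmetrization argument. In a few lines this gives a maximal inequality in which the mixing coefficient is not multiplied by the number of functions (Lemma \ref{lem:max}). No coupling is needed, and a crude net replaces the envelope kernel. The same device bounds the variance (Lemma \ref{lem:var}), which is the step where the original proof breaks down. One Lipschitz estimate replaces the four bias terms. The only concentration result that we quote is Bernstein's inequality, applied to the independent sites.

Random division of an index set was used by Bradley \cite{Br92} and by Bryc and Smole\'nski \cite{BrSm93} to prove moment bounds under conditions on correlations. Subtracting a quadratic term after symmetrization is the offset device of Liang, Rakhlin and Sridharan \cite{LRS15}, and related exponential bounds for random halves of a sample appear in \cite{StZa20}. We combine these ideas under $\beta$-mixing. Hill \cite{Hi25} gives a different symmetrization for dependent data, based on Gaussian approximation. Truncation, discretization and the use of $\min\{1,t\}\le t^r$ in the bias follow \cite{Ha08,Vo12,Ku22}.

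Section 2 describes the setting and Section 3 states the results. Section 4 contains the counterexamples, and Section 5 comments on the assumptions. The proofs are in the Appendix.

\subsection{Notations}
We write $|\cdot|$ for the maximum norm and $\#$ for cardinality. The relation $\lesssim$ hides a constant independent of $n$, and $n$ is always taken large. The law of the sites is $P_S$, and $P_{\cdot|S}$ and $\ES$ are conditional on the sites. Throughout,
\[
q=d+p,\qquad \lambda_n=nA_n^{-d},\qquad a_n=\sqrt{\frac{\log n}{nh^q}},\qquad z=(u,x)\in[0,1]^d\times\R^p .
\]

\section{Settings}

\subsection{Local stationarity}

\begin{definition}
The field $\{X_{s,A_n}\}$ is locally stationary if for each $u\in[0,1]^d$ there is a strictly stationary field $\{X_u(s)\}$, with marginal density $f(u,\cdot)$, such that
\begin{equation}\label{LS}
|X_{s,A_n}-X_u(s)|\le\big(|s/A_n-u|+A_n^{-d}\big)U_{s,A_n}(u)\quad\text{a.s.},
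\end{equation}
where $E[U_{s,A_n}(u)^\rho]\le C$ for some $\rho>0$, uniformly in $s$, $u$ and $n$.
\end{definition}

\subsection{Sampling design}
Let $A_n\to\infty$ and $s_j=A_nS_j$, where $S_1,S_2,\dots$ are i.i.d.\ with density $f_S$ on $[0,1]^d$ and are independent of the fields.

\begin{assumption}\label{AS}\leavevmode
\begin{itemize}
\item[(S1)] $f_S$ is positive and twice continuously differentiable.
\item[(S2)] $1\lesssim\lambda_n\lesssim n^{\eta_1}$ for a small $\eta_1\in[0,1)$.
\item[(S3)] $A_{1,n},A_{2,n}\to\infty$, and $A_{1,n}/A_n+A_{2,n}/A_{1,n}\to0$ at a polynomial rate.
\end{itemize}
\end{assumption}

\subsection{Mixing condition}
For random elements $U$ and $V$, let $V'$ be a copy of $V$ independent of $U$. The coefficient $\beta(U,V)$ is the total variation distance between the laws of $(U,V)$ and $(U,V')$. Thus, for bounded measurable $F$,
\begin{equation}\label{TV}
|EF(U,V)-EF(U,V')|\le(\sup F-\inf F)\,\beta(U,V).
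\end{equation}
As in \cite{Ku22}, $\beta(a;b)$ is the supremum of this coefficient over the restrictions of a field to two sets at $\ell^1$-distance at least $a$, each a finite disjoint union of cubes of total volume at most $b$. A finite set can be covered by arbitrarily small cubes. Hence the following holds for every $b>0$:
\begin{equation}\label{finite}
\text{the data on two finite sets more than $a$ apart have coefficient at most $\beta(a;b)$.}
\end{equation}

\section{Main results}

\subsection{Kernel estimation for regression functions}
Put $\xi_j=(S_j,X_{s_j,A_n})$ and $\mathbf K(y)=\prod_{i=1}^qK(y_i)$. The estimator is
\[
\widehat m(z)=\frac{\sum_{j=1}^n\mathbf K((\xi_j-z)/h)\,Y_{s_j,A_n}}{\sum_{j=1}^n\mathbf K((\xi_j-z)/h)} .
\]
We write $\pi(u,x)=f_S(u)f(u,x)$.

\begin{assumption}\label{AM}
The covariate field is locally stationary, $f$ is continuously differentiable, and $m$ is twice continuously differentiable.
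\end{assumption}

\begin{assumption}\label{AK}
$K$ is symmetric and Lipschitz, vanishes outside $[-C_1,C_1]$, and has integral one. Moreover $h\lesssim n^{-\eta_2}$ for some $\eta_2>0$.
\end{assumption}

\subsection{Uniform convergence rates for general kernel estimators}
Fix a compact set $S_c\subset\R^p$ and let $\mathcal Z=[0,1]^d\times S_c$. Consider nonrandom functions $k_z(w)$ of $z\in\mathcal Z$ and $w\in[0,1]^d\times\R^p$, which may depend on $n$. We call $k$ \emph{admissible} if
\[
|k_z(w)|\lesssim 1\{|w-z|\le C_1h\}\quad\text{and}\quad (z,w)\mapsto k_z(w)\text{ has Lipschitz constant }O(1/h).
\]
The basic example is $k_z(w)=\mathbf K((w-z)/h)$. For a real field $W_{s,A_n}$, write $W_j=W_{s_j,A_n}$ and
\[
\widehat\psi(z)=\frac1{nh^q}\sum_{j=1}^nk_z(\xi_j)W_j .
\]

\begin{assumption}\label{AU}\leavevmode
\begin{itemize}
\item[(U1)] $E|W_{s,A_n}|^\zeta\le C$ for some $\zeta>2$.
\item[(U2)] The array $(X_{s,A_n},W_{s,A_n})$ satisfies $\beta(a;b)\le\beta_1(a)g_1(b)$, where $\beta_1(a)\to0$ as $a\to\infty$.
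\item[(U3)] For $x,x'$ in any compact set, the following are bounded uniformly in $n$ and $s\ne s'$: the density of $X_{s,A_n}$ at $x$, the moment $E[|W_{s,A_n}|^\zeta\mid X_{s,A_n}=x]$, and
\[
E\big[|W_{s,A_n}W_{s',A_n}|\ \big|\ X_{s,A_n}=x,\ X_{s',A_n}=x'\big].
\]
\end{itemize}
\end{assumption}

\begin{assumption}\label{AR}
With $\tau_n=n^{1/\zeta}$:
\begin{itemize}
\item[(R1)] $(ha_n)^{-q}(A_n/A_{1,n})^d\beta(A_{2,n};A_n^d)\to0$ and $(A_{1,n}/A_n)^dnh^q\log n\to0$.
\item[(R2)] $(nh^q)^{1/2}/(A_{1,n}^d\tau_n)\gtrsim n^\eta$ for some $\eta>0$.
\item[(R3)] $A_n^{dr}h^p\to\infty$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:read}
These are the assumptions of \cite{Ku22}, read as the proofs there use them. In particular, $\int K=1$, derivatives are continuous up to the boundary of $[0,1]^d$, and the sites are independent of $W$ as well as of $X$. The first factor in (R1) is printed there as $h^{-q}a_n^{q}$, whereas the proof there needs the covering number $(ha_n)^{-q}$. Example \ref{ex3} shows that the printed version is not sufficient.
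\end{remark}

The effect of infill sampling is measured by
\begin{align*}
\omega_n&=h^{2p}+\sup_{s\ne s',\,x\in S_c}P\big(|X_{s,A_n}-x|\le C_1h,\ |X_{s',A_n}-x|\le C_1h\big),\\
\gamma_n&=1+(\lambda_n\omega_nh^{-p})^{1/2}+\lambda_nA_{2,n}^d\tau_na_n .
\end{align*}
By (U3), $\omega_n\lesssim h^p$. By (R2), the last term of $\gamma_n$ is $O(\lambda_nn^{-\eta}\sqrt{\log n})$. So if $\eta_1<\eta$, that term tends to zero, $\gamma_n\lesssim\lambda_n^{1/2}$, and $\gamma_na_n\to0$.

\begin{proposition}\label{prop}
Under Assumptions \ref{AS} and \ref{AK}--\ref{AR}, for every admissible $k$,
\[
\ES\sup_{z\in\mathcal Z}\big|\widehat\psi(z)-\ES\widehat\psi(z)\big|=O(\gamma_na_n)\qquad P_S\text{-a.s.}
\]
\end{proposition}

\subsection{Asymptotic properties of $\widehat m$}
Let $I_h=[C_1h,1-C_1h]^d$.

\begin{theorem}\label{main}
Let Assumptions \ref{AS} and \ref{AM}--\ref{AR} hold with $W=1$ and with $W=\epsilon$, and let $\inf_{\mathcal Z}f>0$. Suppose that $\gamma_na_n\to0$ and, if $\rho<1$, that $A_n^{d\rho}h^{p+\rho}\to\infty$. Then, $P_S$-a.s., the denominator of $\widehat m$ is positive on $I_h\times S_c$ with conditional probability tending to one, and
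\[
\sup_{z\in I_h\times S_c}|\widehat m(z)-m(z)|=\OP\Big(\gamma_n\sqrt{\frac{\log n}{nh^{d+p}}}+h^2+\frac1{A_n^{dr}h^p}\Big).
\]
\end{theorem}

The condition for $\rho<1$ is the spatial form of a condition in \cite[Theorem 4.2]{Vo12}. It cannot be omitted (Example \ref{ex2}).

\begin{corollary}\label{cor}
In each of the following cases $\gamma_n=O(1)$, so that $\gamma_na_n\to0$ holds automatically and Theorem \ref{main} gives exactly the rate \eqref{rate}.
\begin{itemize}
\item[(i)] $\lambda_n$ is bounded.
\item[(ii)] The densities of $(X_{s,A_n},X_{s',A_n})$, $s\ne s'$, are uniformly bounded on compact sets, and $\eta_1<\min\{\eta,p\eta_2\}$.
\end{itemize}
\end{corollary}

Indeed, the last term of $\gamma_n$ tends to zero in both cases. The quantity $\lambda_n\omega_nh^{-p}$ is $O(\lambda_n)$ in case (i) and $O(\lambda_nh^p)$ in case (ii).

\begin{theorem}\label{clt}
Fix $z=(u,x)$ with $u\in(0,1)^d$ and $f(z)>0$, and take $S_c=\{x\}$. Let Assumptions \ref{AS} and \ref{AM}--\ref{AR} hold with $W=1$. Let $\epsilon_{s_j,A_n}=\sigma(\xi_j)e_j$, where $\sigma$ is continuous and the $e_j$ are i.i.d.\ with mean zero and variance one, independent of the sites and covariates. Suppose that
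\[
nh^{q+4}\to c_0,\qquad A_n^{dr}h^{p+2}\to\infty,\qquad \gamma_n\big(a_n+h\sqrt{\log n}\big)\to0 .
\]
Then, $P_S$-a.s., with $\kappa_0=\int K^2$ and $\kappa_2=\int y^2K(y)\,dy$,
\[
\sqrt{nh^q}\big(\widehat m(z)-m(z)\big)\stackrel{d}{\to}
N\Big(\sqrt{c_0}\,\kappa_2\Big\{\frac{\Delta m(z)}2+\frac{\nabla m(z)\cdot\nabla\pi(z)}{\pi(z)}\Big\},\ \frac{\kappa_0^q\sigma^2(z)}{\pi(z)}\Big).
\]
\end{theorem}

\begin{remark}
The condition on $\gamma_n$ holds whenever $\eta_1<\min\{\eta,2\eta_2\}$. The variance agrees with \cite[Theorem 3.2]{Ku22}. The bias printed there lacks the division by $f$ and the term in $\nabla f_S$.
\end{remark}

\section{Examples}\label{sec:ex}

Take $d=2$, $p=1$, $f_S=1$, $K(y)=(1-|y|)_+$, $S_c=\{0\}$ and $m$ constant. For $0\le\theta\le1/5$, let
\[
A_n^2=n^{1-\theta},\qquad h=n^{-1/7},\qquad A_{1,n}=n^{1/50},\qquad A_{2,n}=n^{1/100},\qquad \zeta=50 .
\]
Consider a Poisson process of points $(v,y)\in\R^2\times\R$ with intensity $e^y\,dv\,dy$, and attach an independent fair sign to each point. Among the points with $v\in s+[0,1]^2$, select the one with least $y$. Let $X(s)$ be this value of $y$, and let $e(s)$ be the sign of that point.

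The field $(X,e)$ is stationary, and $\beta(a;b)=0$ for $a>2$. Also, $X(s)$ has density $\exp(x-e^x)$ and $E[e(s)|X(s)]=0$. With $X_{s,A_n}=X(s)$ and $\epsilon_{s,A_n}=e(s)$, Assumptions \ref{AS} and \ref{AM}--\ref{AR} therefore hold with $\rho=1$ and $\eta_1=\theta$, for either version of (R1).

\begin{example}[The factor $\gamma_n$ is needed]\label{ex1}
Let $\theta>0$, $u=(1/2,1/2)$ and $z=(u,0)$. Here $\gamma_n\lesssim n^{\theta/2}$, so by Theorem \ref{main} the estimator is defined with probability tending to one. The error $\widehat m(z)-m(z)$ is then a convex combination of the signs of the $M$ Poisson points with $|v-A_nu|\le A_nh+1$ and $|y|\le h$. The weights do not depend on the signs.

Given the sites and the unsigned points, the error thus has variance at least $1/M$, and its fourth moment is at most three times the squared variance. By the Paley--Zygmund inequality, its modulus is at least $1/(2\sqrt M)$ with probability at least $3/16$. Since $EM\lesssim A_n^2h^3=n^{4/7-\theta}$, Markov's inequality gives a constant $c>0$ with
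\[
\liminf_{n}P_{\cdot|S}\big(|\widehat m(z)-m(z)|\ge c\,n^{\theta/2-2/7}\big)>0\qquad P_S\text{-a.s.}
\]
The rate \eqref{rate} is $O(n^{-2/7}\sqrt{\log n})$, so it fails. Theorem \ref{main} is sharp here up to the factor $\sqrt{\log n}$.
\end{example}

\begin{remark}
The gap in \cite{Ku22} lies in its Lemma B.1. Covariances are bounded there by $Ch^{2p}$, which presupposes control of the pair probabilities in $\omega_n$. In addition, the sum of the spatial kernel weights over a block is bounded by $Ch^d$ times the number of its sites. This fails for blocks near the centre of the kernel window.
\end{remark}

\begin{example}[The condition for $\rho<1$ is needed]\label{ex2}
Let $\theta=0$ and $X_{s,A_n}=X(s)+3h\,1\{|X(s)|\le h\}$. Then \eqref{LS} holds with $U=1+3nh\,1\{|X(s)|\le h\}$, and $EU^{1/6}\lesssim1+(nh)^{1/6}h=2$. All the numbered assumptions hold with $\rho=1/6$, since $n^{1/6}h\to\infty$. However, no covariate lies in $[-h,h]$, so $\widehat m(u,0)$ is always $0/0$.
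\end{example}

\begin{example}[The exponent in (R1)]\label{ex3}
Let $\theta=0$ and $X_{s,A_n}=X(s)$, and change $h$ to $n^{-1/20}$. Then $(a_n/h)^3(A_n/A_{1,n})^2\to0$, so the printed (R1) places no restriction on $\beta$. For all $s$ put $\epsilon_{s,A_n}=B_n-1/\log n$, where $B_n$ is an independent Bernoulli variable with mean $1/\log n$. At distance $a>2$, the $n$th field has coefficient at most $2/\log n$, and only those $n$ with $2A_n\ge a$ are relevant. So (U2) holds, as do the remaining assumptions. Yet $|\widehat m-m|\ge1/\log n$ wherever $\widehat m$ is defined.
\end{example}

\section{Discussion}

\subsection{On the mixing condition}
Property \eqref{finite} comes from allowing arbitrarily many small cubes in the definition of $\beta(a;b)$. This makes (U2) a strong condition; compare \cite{Br89}. We need this feature only in order to apply Lemma \ref{lem:var}. If only cubes of side at least one are allowed, Step 3 in the proof of Proposition \ref{prop} can be replaced by the direct bound $v\lesssim nh^q+nh^dN\omega_n$, where $N=\lambda_nA_{2,n}^d+\log n$. Proposition \ref{prop} and both theorems then hold with $N$ in place of $\lambda_n$ in the second term of $\gamma_n$. That version needs neither Lemma \ref{lem:var} nor Lemma \ref{lem:sites}(b).

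\subsection{On the scope of the results}
The proofs do not use the second half of (R1), and they use (S3) only through $A_{1,n}\ge A_{2,n}\to\infty$. We do not claim that $\gamma_n$ is optimal for every field. The additive models and approximately $m_n$-dependent fields of \cite{Ku22}, and the $\alpha$-mixing form of its limit theorem, are not treated here.

\appendix

\section{Proofs}

Let $G\subset\mathcal Z$ be an $n^{-3}$-net with $\#G\lesssim n^{3q}$. By (U2), we can fix $L$ with $\beta(L;1)\le1/4$. Tile $\R^d$ by half-open \emph{large} cubes of side $A_{2,n}$, and separately by half-open \emph{small} cubes of side $L$. Put
\[
N=\lambda_nA_{2,n}^d+\log n,\qquad \beta_n=\beta(A_{2,n};A_n^d),\qquad J_z=\{j\le n:|S_j-u|\le C_1h\}.
\]
Condition (R2) gives $a_n\tau_nA_{1,n}^d\log n\to0$. In particular $a_n\to0$ and $h\ge h^q\ge1/n$. Since $a_n^{-2}\le nh^q$, we also have
\begin{equation}\label{num1}
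a_nN\tau_n\lesssim\gamma_n,\qquad (N\tau_n)^2\lesssim\gamma_n^2nh^q .
\end{equation}
By (R1) and $q\ge2$, we have $\beta_n\lesssim h^qa_n^2A_{1,n}^d\lambda_n/n$. Hence
\begin{equation}\label{num2}
(n\tau_n)^2\beta_n\lesssim nh^q\,(a_n\tau_nA_{1,n}^d)(a_n\tau_n\lambda_n)\lesssim\gamma_nnh^q .
\end{equation}
In this section we fix a sequence of distinct sites for which Lemma \ref{lem:sites} holds, and write $E$ for $\ES$.

\begin{proof}[Proof of Proposition \ref{prop}]
(Step 1) Moving $z$ to the nearest point of $G$ and discarding the terms with $|W_j|>\tau_n$ changes $nh^q\widehat\psi(z)$ by at most a constant times
\[
n^{-3}h^{-1}\sum_j|W_j|+\sum_j|W_j|1\{|W_j|>\tau_n\}.
\]
This bound is free of $z$. By (U1), its mean is $\lesssim1+n\tau_n^{1-\zeta}=1+\tau_n\lesssim a_n^{-1}\le a_nnh^q$. Let $T_j(z)$ be $k_z(\xi_j)W_j1\{|W_j|\le\tau_n\}$ minus its mean. It remains to prove
\begin{equation}\label{goal}
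E\max_{z\in G}\Big|\sum_jT_j(z)\Big|\lesssim\gamma_na_nnh^q .
\end{equation}

(Step 2) Sort the sites into $4^d$ classes according to the indices, modulo $2$, of their large and small cubes. It suffices to prove \eqref{goal} for the sum over one class. Within the class, call the sites in one large cube a \emph{block} and the sites in one small cube a \emph{cell}. Different blocks are more than $A_{2,n}$ apart, and different cells are more than $L$ apart. Each cell lies in a single block, because $L\le A_{2,n}$.

By \eqref{finite}, any two disjoint unions of blocks have coefficient at most $\beta_n$, and any two disjoint unions of cells have coefficient at most $1/4$. Let $Z_\ell(z)$ and $T_c(z)$ be the sums of $T_j(z)$ over the block $\ell$ and the cell $c$. We have $|T_j(z)|\lesssim\tau_n$, and each block has $O(N)$ sites by Lemma \ref{lem:sites}(a). So Lemmas \ref{lem:max} and \ref{lem:var} apply with $b=CN\tau_n$, $B=Cn\tau_n$ and $\delta=\beta_n$.

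(Step 3) The variable $T_j(z)$ vanishes unless $j\in J_z$. By (U3), $ET_j(z)^2\lesssim h^p$, and $|ET_i(z)T_j(z)|\lesssim\omega_n$ for $i\ne j$. Lemma \ref{lem:sites}(a),(b), the bound $\omega_n\log n\lesssim\tau_n^2$ and \eqref{num1} give
\[
\sum_cET_c(z)^2\lesssim nh^q+\omega_n(\lambda_nnh^d+N^2\log n)\lesssim\gamma_n^2nh^q .
\]
By Lemma \ref{lem:var}, \eqref{num1} and \eqref{num2}, it follows that $v:=\max_{z\in G}\sum_\ell EZ_\ell(z)^2\lesssim\gamma_n^2nh^q$.

(Step 4) Take $t$ to be a small constant multiple of $a_n/\gamma_n$, so that $8bt\le1$ by \eqref{num1}. Lemma \ref{lem:max} bounds the left side of \eqref{goal} by a constant times
\[
\gamma_na_n^{-1}\log n+\gamma_na_nnh^q+n\tau_n\beta_n .
\]
The first two terms are equal. The third is at most $n\tau_n\beta_n^{1/2}\lesssim(\gamma_nnh^q)^{1/2}\le\gamma_na_nnh^q$, by \eqref{num2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
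Put $\delta_n=\gamma_na_n+A_n^{-dr}h^{-p-r}$. Then $\delta_n\to0$. For $r<1$ this is assumed. For $r=1$ it follows from $A_n^{-d}h^{-p-1}\le A_n^{-d}h^{-q}\le\lambda_na_n^2\le\gamma_na_n$.

(Step 1) We claim that for every admissible $k$,
\begin{equation}\label{LLN}
\sup_{z\in\mathcal Z}\Big|\frac1{nh^q}\sum_jk_z(\xi_j)-\frac1{h^q}\int k_z(w)\pi(w)\,dw\Big|=\OP(\delta_n).
\end{equation}
By Proposition \ref{prop} with $W=1$, we may replace $k_z(\xi_j)$ by its mean. Both terms have Lipschitz constant $O(h^{-q-1})=O(n^2)$ in $z$, so we may also take $z\in G$. Applying \eqref{LS} at the point $S_j$ gives
\[
\big|k_z(\xi_j)-k_z(S_j,X_{S_j}(s_j))\big|\lesssim\min\Big\{1,\frac{U_{s_j,A_n}(S_j)}{A_n^dh}\Big\}\le\Big(\frac{U_{s_j,A_n}(S_j)}{A_n^dh}\Big)^r,
\]
and the left side vanishes for $j\notin J_z$. Let $\phi_z(v)=h^{-p}\int k_z(v,y)f(v,y)\,dy$. Since $\#J_z\lesssim nh^d$,
\[
\frac1{nh^q}\sum_jEk_z(\xi_j)=\frac1{nh^d}\sum_j\phi_z(S_j)+O(A_n^{-dr}h^{-p-r}).
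\]
By Lemma \ref{lem:sites}(c), the first term on the right equals $h^{-d}\int\phi_zf_S+O(a_n)=h^{-q}\int k_z\pi+O(a_n)$. This proves \eqref{LLN}.

(Step 2) Write $\widehat m-m=(\widehat g_1+h\widehat g_2)/\widehat f$. Here $\widehat f$ and $\widehat g_1$ are the averages $\widehat\psi$ for $k_z(w)=\mathbf K((w-z)/h)$, with $W=1$ and $W=\epsilon$ respectively. The average $\widehat g_2$ has $W=1$ and
\[
k_z(w)=\mathbf K\Big(\frac{w-z}h\Big)\frac{m(w)-m(z)}h .
\]
This $k$ is admissible, since both factors are bounded and $O(1/h)$-Lipschitz on $\{|w-z|\le C_1h\}$ and the first vanishes elsewhere.

We have $E\widehat g_1=0$, so Proposition \ref{prop} gives $\sup|\widehat g_1|=\OP(\gamma_na_n)$. By \eqref{LLN}, uniformly on $I_h\times S_c$,
\begin{align}
\widehat f(z)&=\int\mathbf K(y)\pi(z+hy)\,dy+\OP(\delta_n)=\pi(z)+o_{P_{\cdot|S}}(1),\label{den}\\
h\widehat g_2(z)&=\int\mathbf K(y)\{m(z+hy)-m(z)\}\pi(z+hy)\,dy+\OP(h\delta_n).\label{bias}
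\end{align}
The last integral equals $h\pi(z)\nabla m(z)\cdot\int y\,\mathbf K(y)\,dy+O(h^2)$, which is $O(h^2)$ because $K$ is symmetric. The theorem follows, since $\inf_{\mathcal Z}\pi>0$ and $h\delta_n\le\gamma_na_n+A_n^{-dr}h^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
The hypotheses give $\delta_n\to0$ and $(nh^q)^{1/2}h\delta_n\to0$. Relations \eqref{LLN}--\eqref{bias} used only $W=1$, so they remain valid. By Taylor's formula, the integral in \eqref{bias} is
\[
h^2\kappa_2\big\{\tfrac12\pi(z)\Delta m(z)+\nabla m(z)\cdot\nabla\pi(z)\big\}+o(h^2).
\]
Next, $(nh^q)^{1/2}\widehat g_1(z)=\sum_jw_je_j$ with $w_j=(nh^q)^{-1/2}\mathbf K((\xi_j-z)/h)\sigma(\xi_j)$, and $\max_j|w_j|\to0$. By the continuity of $\sigma$ and \eqref{LLN} for the kernel $\mathbf K^2$, we have $\sum_jw_j^2\to\kappa_0^q\sigma^2(z)\pi(z)$ in probability. Lindeberg's theorem, applied conditionally on the covariates, gives $\sum_jw_je_j\stackrel d\to N(0,\kappa_0^q\sigma^2(z)\pi(z))$. Dividing by \eqref{den} completes the proof.
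\end{proof}

\section{Auxiliary lemmas}

We say that a finite family $(Z_\ell)$ \emph{splits within $\delta$} if $\beta\big((Z_\ell)_{\ell\in Q},(Z_\ell)_{\ell\notin Q}\big)\le\delta$ for every set $Q$ of indices.

\begin{lemma}\label{lem:max}
Let $G$ be a finite set, and let the centred vectors $Z_\ell=(Z_\ell(z))_{z\in G}$ split within $\delta$. Suppose that $|Z_\ell(z)|\le b_\ell\le b$, $\sum_\ell b_\ell\le B$ and $\sum_\ell EZ_\ell(z)^2\le v$ for all $z$. Then, for $0<t\le1/(8b)$,
\[
E\max_{z\in G}\Big|\sum_\ell Z_\ell(z)\Big|\le\frac{2\log(2\#G)}t+8tv+6B\delta .
\]
\end{lemma}

\begin{proof}
Adjoin the coordinates $-Z_\ell(z)$. This doubles the index set and removes the absolute value. For a set $Q$ of indices, put
\[
F_Q=\max_z\Big\{\sum_{\ell\in Q}Z_\ell(z)-\sum_{\ell\notin Q}\big(Z_\ell(z)+4tZ_\ell(z)^2\big)\Big\}.
\]
Choose $Q$ by independent fair coins, and let $E_Q$ denote the average over the coins. The bound $e^w\le1+w+w^2$ for $|w|\le1$ shows that
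\[
e^y+e^{-y-4y^2}\le2+y^2-4y^2+\tfrac94y^2\le2\qquad\text{for }|y|\le\tfrac18 .
\]
Therefore, for every value of the data,
\[
E_Qe^{tF_Q}\le\sum_z\prod_\ell\tfrac12\big(e^{tZ_\ell(z)}+e^{-tZ_\ell(z)-4t^2Z_\ell(z)^2}\big)\le2\#G,
\]
and so $E_QF_Q\le t^{-1}\log(2\#G)$.

Now fix $Q$, and replace $(Z_\ell)_{\ell\notin Q}$ in $F_Q$ by an independent copy. Since $|F_Q|\le3B/2$, this changes the mean by at most $3B\delta$, by \eqref{TV}. Moving the expectation over the copy inside the maximum gives
\[
E\max_z\sum_{\ell\in Q}Z_\ell(z)-4tv\le EF_Q+3B\delta .
\]
Finally, average over $Q$ and use $E_Q\max_z\sum_{\ell\in Q}Z_\ell(z)\ge\frac12\max_z\sum_\ell Z_\ell(z)$.
\end{proof}

\begin{lemma}\label{lem:var}
Let the centred real variables $T_c$ split within $1/4$. Group them into blocks $\ell$ such that any two different blocks have coefficient at most $\delta$. Put $Z_\ell=\sum_{c\in\ell}T_c$ and $b_\ell=\sum_{c\in\ell}\|T_c\|_\infty$. If $b_\ell\le b$ and $\sum_\ell b_\ell\le B$, then
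\[
\sum_\ell EZ_\ell^2\le16\sum_cET_c^2+8b^2+4B^2\delta .
\]
\end{lemma}

\begin{proof}
Let $v_0=\sum_cET_c^2$. Dividing the indices $c$ into two sets writes each $Z_\ell$ as $U_\ell+V_\ell$. If the division is made by fair coins, the cross terms cancel and the average of $E\sum_\ell(U_\ell-V_\ell)^2$ is $v_0$. Fix a division for which this expectation is at most $v_0$. By Markov's inequality, $\sum_\ell(U_\ell-V_\ell)^2\le4v_0$ with probability at least $3/4$.

Let $(V'_\ell)$ be an independent copy of $(V_\ell)$, and put $D_\ell=(U_\ell-V'_\ell)^2$ and $D=\sum_\ell D_\ell$. By \eqref{TV}, $P(D\le4v_0)\ge1/2$. Moreover,
\[
\mu:=ED=\sum_\ell(EU_\ell^2+EV_\ell^2)\ge\tfrac12\sum_\ell EZ_\ell^2 .
\]
Total variation is subadditive over product measures, so $\beta(D_\ell,D_{\ell'})\le2\delta$ for $\ell\ne\ell'$. Since $0\le D_\ell\le b_\ell^2$, \eqref{TV} gives
\[
\Var D\le b^2\mu+2\delta\Big(\sum_\ell b_\ell^2\Big)^2\le b^2(\mu+2\delta B^2).
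\]
By Chebyshev's inequality, the event $\{D\ge\mu-2\sqrt{\Var D}\}$ has probability at least $3/4$, so it meets $\{D\le4v_0\}$. Hence
\[
\mu\le4v_0+2b\sqrt{\mu+2\delta B^2}\le4v_0+2b^2+\mu/2+\delta B^2,
\]
which gives the claim.
\end{proof}

The last lemma uses the notation of Appendix A.

\begin{lemma}\label{lem:sites}
Let $\phi_z$, $z=(u,x)\in G$, be nonrandom functions with $|\phi_z(v)|\lesssim1\{|v-u|\le C_1h\}$. For a small cube $c$, let $n_c(z)=\#\{j\in J_z:s_j\in c\}$. Then, $P_S$-a.s., for all large $n$ and all $z\in G$:
\begin{itemize}
\item[(a)] $\#J_z\lesssim nh^d$, and every large or small cube contains at most $CN$ sites;
\item[(b)] $\sum_cn_c(z)^2\lesssim\lambda_nnh^d+N^2\log n$;
\item[(c)] $\big|\sum_j\phi_z(S_j)-n\int\phi_zf_S\big|\lesssim(nh^d\log n)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $n$ there are polynomially many inequalities. By the Borel--Cantelli lemma, it suffices that each fails with probability $O(n^{1/2-\kappa})$ for a large constant $\kappa$. We use Lemma \ref{lem:bern} with $y=\kappa\log n$. Parts (a) and (c) follow directly, because $f_S$ is bounded and $nh^d\ge\log n$.

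For (b), by (a) it suffices to bound $\sum_c\min\{n_c(z),CN\}^2$. Suppose first that the number of sites is Poisson with mean $n$. The $n_c(z)$ are then independent Poisson variables, with means $\mu_c\lesssim\lambda_n$ and $\sum_c\mu_c\lesssim nh^d$. Thus $\sum_cEn_c(z)^2=\sum_c(\mu_c+\mu_c^2)\lesssim\lambda_nnh^d$. Lemma \ref{lem:bern} with $M=(CN)^2$ gives the required bound outside an event of probability $2n^{-\kappa}$. Conditioning on there being exactly $n$ sites multiplies this probability by $O(\sqrt n)$.
\end{proof}

\section{Technical lemma}

\begin{lemma}[Bernstein's inequality; see {\cite[Section 2.8]{BLM13}}]\label{lem:bern}
Let $V_i$ be finitely many independent variables with $|V_i|\le M$, and let $y>0$. With probability at least $1-2e^{-y}$,
\[
\Big|\sum_i(V_i-EV_i)\Big|\le\Big(2y\sum_iEV_i^2\Big)^{1/2}+2My .
\]
If the $V_i$ are nonnegative, this implies $\sum_iV_i\le2\sum_iEV_i+3My$.
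\end{lemma}

\begin{thebibliography}{99}
\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{Br89} R. C. Bradley (1989). A caution on mixing conditions for random fields. \emph{Statist. Probab. Lett.} 8, 489--491.
\bibitem{Br92} R. C. Bradley (1992). On the spectral density and asymptotic normality of weakly dependent random fields. \emph{J. Theoret. Probab.} 5, 355--373.
\bibitem{BrSm93} W. Bryc and W. Smole\'nski (1993). Moment conditions for almost sure convergence of weakly correlated random variables. \emph{Proc. Amer. Math. Soc.} 119, 629--635.
\bibitem{Da97} R. Dahlhaus (1997). Fitting time series models to nonstationary processes. \emph{Ann. Statist.} 25, 1--37.
\bibitem{Ha08} B. E. Hansen (2008). Uniform convergence rates for kernel estimation with dependent data. \emph{Econometric Theory} 24, 726--748.
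\bibitem{Hi25} J. B. Hill (2025). Symmetrization for high dimensional dependent random variables. arXiv:2506.00547.
\bibitem{Ku22} D. Kurisu (2022). Nonparametric regression for locally stationary random fields under stochastic sampling design. \emph{Bernoulli} 28, 1250--1275. arXiv:2005.06371.
\bibitem{KuMa22} D. Kurisu and Y. Matsuda (2022). Local polynomial trend regression for spatial data on $\R^d$. arXiv:2211.13467.
\bibitem{La03} S. N. Lahiri (2003). Central limit theorems for weighted sums of a spatial process under a class of stochastic and fixed designs. \emph{Sankhy\=a} 65, 356--388.
\bibitem{LRS15} T. Liang, A. Rakhlin and K. Sridharan (2015). Learning with square loss: localization through offset Rademacher complexity. arXiv:1502.06134.
\bibitem{Ma96} E. Masry (1996). Multivariate local polynomial regression for time series: uniform strong consistency and rates. \emph{J. Time Ser. Anal.} 17, 571--599.
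\bibitem{StZa20} T. Steinke and L. Zakynthinou (2020). Reasoning about generalization via conditional mutual information. \emph{Proc. 33rd Conference on Learning Theory}.
\bibitem{Vo12} M. Vogt (2012). Nonparametric regression for locally stationary time series. \emph{Ann. Statist.} 40, 2601--2633.
\bibitem{Yu94} B. Yu (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
\end{thebibliography}

\end{document}
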